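\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\DeclareMathOperator{\Li}{Li}

\title{Algebraic relations among Hurwitz multiple zeta values at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milnor conjectured that the multiplication formula gives all rational linear relations among the values of the Hurwitz zeta function at rational points. We solve the corresponding problem in arbitrary depth for motivic periods, at all rational points of denominator at least $7$ simultaneously. Over the ordinary multiple zeta values, $2\pi i$ and the values of depth one, the motivic Hurwitz multiple zeta values at these points generate a polynomial algebra, for which we give explicit free generators. The harmonic product and a reflection formula thus account for all relations in higher depth. For the real numbers, the independence of the generators is conditional on Grothendieck's period conjecture.
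\end{abstract}

\section{Introduction}

Let $k_1,\dots,k_r$ be positive integers with $k_r\ge2$, and let $x$ be a rational number with $0<x\le1$. We study the Hurwitz multiple zeta values
\begin{equation}\label{def}
\zeta(k_1,\dots,k_r;x):=\sum_{0\le m_1<\dots<m_r}\frac1{(m_1+x)^{k_1}\cdots(m_r+x)^{k_r}},
\end{equation}
and ask for all algebraic relations among them as the index and $x$ vary. For $r=1$ the linear relations are the subject of Milnor's conjecture \cite{Mi}, whose motivic counterpart is known (see \cite[\S6]{DG}). In higher depth, the motivic values have been described for $x=1$ by Brown \cite{Br}, and for $x=1/2$ by Murakami \cite{Mu} and Charlton \cite{Ch}. At other rational points there are many identities (see for instance \cite{LW,X}), and the series \eqref{def} are linearly independent as functions of $x$ \cite{Bo2}. We know of no earlier independence theorem for their values in arbitrary depth.

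In \S\ref{sec:mot} we lift the numbers \eqref{def} to motivic periods and compute the Galois action on them. We deduce that, for a single $x$ of denominator $5$ or at least $7$, they are linearly independent over the ring of motivic multiple zeta values (Theorem~\ref{single}).

In \S\ref{sec:several} we take all $x$ of denominator at least $7$ together, and show that the values generate an explicit polynomial algebra (Theorem~\ref{main}). The independence of the generators reduces to a statement in depth two, which we prove with Dirichlet characters. As in depth one, the passage from motivic periods to real numbers requires the period conjecture (Corollary~\ref{real}).

\section{Motivic lifts}\label{sec:mot}

We begin by recalling the facts on motivic iterated integrals that we need, following \cite{DG} (see also \cite{D,Gl}).

Fix a positive integer $N$. Let $\mu_N$ be the group of $N$th roots of unity, and identify $S=\{1/N,2/N,\dots,1\}$ with $\frac1N\Z/\Z$. Let $\cP$ be the ring of effective motivic periods of mixed Tate motives over $\Z[\mu_N,1/N]$, tensored with $\Qb$. It is a graded integral domain, and it contains $(2\pi i)^\mm$ and the coefficients of
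\[
\Phi=\sum_{n\ge0}\ \sum_{a_1,\dots,a_n\in\{0\}\cup\mu_N}I^\mm(0;a_1,\dots,a_n;1)\,e_{a_1}\cdots e_{a_n}.
\]
The period of $I^\mm(0;a_1,\dots,a_n;1)$ is the integral of $\prod_j dt_j/(t_j-a_j)$ over $0<t_1<\dots<t_n<1$, shuffle regularized so that the coefficients of $e_0$ and $e_1$ vanish. The coefficient of $e_{1/\eta}e_0^{k-1}$ is denoted by $-\Li^\mm_k(\eta)$.

Let $U$ be the unipotent radical of the motivic Galois group. We regard its graded Lie algebra $\uu=\bigoplus_{k\ge1}\uu_k$ as a Lie algebra of derivations of $\cP$, with $\uu_k$ lowering the weight by $k$. These derivations kill $(2\pi i)^\mm$, and $\cP/(2\pi i)^\mm\cP$ is the ring of functions on $U$ with the regular action. Finally, let $X,Y$ be non-commuting variables, and let $\nu$ be the algebra homomorphism given by
\[
\nu(e_0)=NX,\qquad \nu(e_\eta)=-Y\quad(\eta\in\mu_N).
\]
We use the following known results.

\begin{itemize}
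\item[(M1)] For $\sigma\in\uu_k$ there is a Lie polynomial $\psi=\psi_\sigma$, homogeneous of degree $k$ and without the term $e_0$, such that
\[
\sigma\Phi=D(\Phi)+\Phi\psi .
\]
Here $D$ is the derivation with $D(e_0)=0$ and $D(e_\eta)=[\psi^\eta,e_\eta]$, where $\psi^\eta$ is the image of $\psi$ under $e_a\mapsto e_{\eta a}$. For $e_\infty=-e_0-\sum_\eta e_\eta$, one has $D(e_\infty)=[\psi',e_\infty]$ with some Lie polynomial $\psi'$ (\cite[\S5]{DG}).

\item[(M2)] The functions $c(\eta)=\sigma\Li^\mm_k(\eta)$, $\sigma\in\uu_k$, are exactly the functions on $\mu_N$ satisfying
\[
c(\eta^{-1})=(-1)^{k-1}c(\eta),\qquad c(\eta^d)=d^{k-1}\sum_{\xi^d=1}c(\xi\eta)\quad(d\mid N).
\]
For $k=1$ one requires $c(1)=0$ and imposes the second identity only when $\eta^d\ne1$ (\cite[Th.~6.8]{DG}).

\item[(M3)] One has $\nu(\Phi)=\Phi_1\exp(-Y\log^\mm N)$, where $\Phi_1$ is the series for $N=1$ with $(e_0,e_1)=(X,-Y)$. On the motivic multiple zeta values, $\uu$ acts through a surjection onto the Lie algebra of mixed Tate motives over $\Z$. In the latter, an element of weight $k\ge2$ that kills $\zm(k)$ is a sum of commutators (\cite[\S\S2, 5]{DG}, \cite{Br}).

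\item[(M4)] Put $A(y)=\exp\bigl(\sum_{n\ge2}(-1)^n\zm(n)y^n/n\bigr)$. The coefficients of $\Phi A(-e_1)^{-1}$ at the words not beginning with $e_0$, read as multiple polylogarithms at roots of unity, obey the harmonic product formula. This is the motivic form of the regularized double shuffle relations (\cite{Ra,Go}).
\end{itemize}

Put $y_k=YX^{k-1}$, and let $W$ be the algebra freely generated by $y_1,y_2,\dots$. For an index $\bk=(k_1,\dots,k_r)$ of positive integers, we write $y_\bk=y_{k_1}\cdots y_{k_r}$. Its depth is $r$ and its weight is $|\bk|=k_1+\dots+k_r$. For $x=a/N\in S$, define a linear map $\lambda_x$ with values in $W$ by
\[
\lambda_x(1)=1,\qquad\lambda_x(e_0w)=0,\qquad\lambda_x(e_\eta w)=-\eta^aY\nu(w),
\]
and define $\zm(\bk;x)\in\cP$ by
\[
Z_x:=\lambda_x(\Phi)=\sum_\bk\zm(\bk;x)\,y_\bk .
\]

If $k_r\ge2$, the period of $\zm(\bk;x)$ is $\zeta(\bk;x)$. Indeed, the iterated integral for \eqref{def} is the usual one for a multiple zeta value, with only the first form $du/(1-u)$ replaced by $u^{x-1}du/(1-u)$ (see \cite[(2.1)]{KXY}). The substitution $u=t^N$ gives
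\[
\frac{du}u=N\frac{dt}t,\qquad\frac{u^{x-1}du}{1-u}=-\sum_{\eta\in\mu_N}\eta^a\frac{dt}{t-\eta}.
\]

Let $\cA\subset\cP$ be the subalgebra generated by $(2\pi i)^\mm$, $\log^\mm N$ and the motivic multiple zeta values. By (M3), it is also generated by $(2\pi i)^\mm$ and the coefficients of $\nu(\Phi)$.

\begin{thm}\label{single}
Suppose that the denominator of $x\in S$ is $5$ or at least $7$. Then the elements $\zm(\bk;x)$, where $\bk$ runs over all indices, are linearly independent over $\cA$.
\end{thm}

In particular, the convergent values of weight $w\ge2$ span a space of dimension $2^{w-2}$. The hypothesis on the denominator is necessary (see \S\ref{sec:rem}).

Our assertions about $\cP$ are unaffected by extension of scalars, so in all proofs we tensor $\cP$, $\uu$ and $W$ with $\C$. For $\sigma\in\uu_k$, put
\[
\kappa_x(\sigma)=\lambda_x(\psi_\sigma),\qquad\theta_\sigma=\nu(\psi_\sigma),
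\]
and let $d_\sigma$ be the derivation with $d_\sigma(X)=[X,\theta_\sigma]$ and $d_\sigma(Y)=0$. It preserves $W$ and raises the depth by at least one. We extend these definitions linearly to $\uu$. The theorem rests on the following formula.

\begin{prop}\label{action}
For $\sigma\in\uu$ and $x\in S$, we have
\begin{equation}\label{act}
\sigma Z_x=\kappa_x(\sigma)Z_x+d_\sigma(Z_x).
\end{equation}
\end{prop}

\begin{proof}
We omit the subscripts $x$ and $\sigma$. By (M1), it is enough to show that
\[
\lambda(Dv+v\psi)=\lambda(\psi)\lambda(v)+d(\lambda(v))
\]
for every word $v$. This is clear for $v=1$, and both sides vanish if $v$ begins with $e_0$. For $v=e_\eta w$ we have
\[
Dv+v\psi=\psi^\eta e_\eta w+e_\eta\,(Dw+w\psi-\psi^\eta w).
\]
Since $\lambda(\psi^\eta)=\eta^a\lambda(\psi)$, the first term is mapped to $-\eta^a\lambda(\psi)Y\nu(w)=\lambda(\psi)\lambda(v)$.

Next, $\nu(\psi^\eta)=\theta$, and the identity $\nu(Dw)+[\nu(w),\theta]=d(\nu(w))$ holds for each letter $w$, hence for all words. So the second term is mapped to $-\eta^aY\,d(\nu(w))=d(\lambda(v))$.
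\end{proof}

For $\sigma\in\uu_k$, let $f_\sigma(x)$ be the coefficient of $y_k$ in $\kappa_x(\sigma)$. By \eqref{act}, $\sigma$ sends $\zm(k;x)$ to the constant $f_\sigma(x)$ and kills $\zm(l;x)$ for $l\ne k$. In particular, commutators kill all values of depth one. With $c$ as in (M2), we have
\begin{equation}\label{fc}
f_\sigma(a/N)=N^{k-1}\sum_{\eta\in\mu_N}\eta^{-a}c(\eta),
\end{equation}
so that $f_\sigma(-x)=(-1)^{k-1}f_\sigma(x)$.

Let $\nn\subset\uu$ be the annihilator of $\cA$. Applying $\nu$ to (M1), we see that $\cA$ is stable under $\uu$, and that a homogeneous $\sigma$ kills $\nu(\Phi)$ if and only if $\theta_\sigma=0$. Hence $\nn$ is a graded ideal, and \eqref{act} becomes
\begin{equation}\label{left}
\tau Z_x=\kappa_x(\tau)Z_x\qquad(\tau\in\nn).
\end{equation}
Deligne \cite{D} proves his basis theorems for $N=2,3,4,6,8$ by reducing the Galois action to a multiplication modulo a prime. We use \eqref{left} in the same way, with no reduction modulo a prime.

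\begin{lem}\label{ideal}
1) If $\sigma\in\uu_k$ and $f_\sigma(1)=0$, there is a $\tau\in\nn\cap\uu_k$ with $f_\tau=f_\sigma$.

2) Every element of $\cP$ killed by $\nn$ belongs to $\cA$.
\end{lem}

\begin{proof}
1) For $k=1$ we have $\theta_\sigma=f_\sigma(1)Y=0$, and we take $\tau=\sigma$. For $k\ge2$, the element $\sigma$ kills $\zm(k;1)=\zm(k)$. By (M3), we can subtract from it a sum of commutators of weight $k$ so that the difference $\tau$ kills all motivic multiple zeta values. Then $f_\tau=f_\sigma$, and $\tau$ kills $\log^\mm N$ because $k\ge2$.

2) Modulo $(2\pi i)^\mm$, the series $\nu(\Phi)$ is the orbit map of the series $1$ under $U$. The stabilizer has Lie algebra $\{\sigma\mid\theta_\sigma=0\}=\nn$, so it is normal. Orbits of unipotent groups in affine spaces are closed. Therefore the coefficients of $\nu(\Phi)$ generate the ring of $\nn$-invariant functions on $U$. A homogeneous invariant element of $\cP$ can thus be written as $\alpha+(2\pi i)^\mm\beta$, with $\alpha\in\cA$ and $\beta$ of lower weight. The element $\beta$ is again invariant, and we conclude by induction.
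\end{proof}

We now write down some of the functions $f_\sigma$. Let $h_k(x)$ be the period of $\zm(k;x)$, so that
\[
h_k(x)=\zeta(k;x)\quad(k\ge2),\qquad h_1(x)=-\frac{\Gamma'}{\Gamma}(x)-\gamma-\log N,
\]
where $\gamma$ is Euler's constant. By a \emph{character} we mean a character of $(\Z/N)^\times$, identified with the primitive Dirichlet character inducing it. For a character $\chi$ with $\chi(-1)=(-1)^{k-1}$, the function
\[
c(\eta)=\frac1{\varphi(N)}\sum_{b\in(\Z/N)^\times}\chi(b)\Li_k(\eta^b)\qquad(\Li_1(1):=0)
\]
satisfies the conditions in (M2). By \eqref{fc}, the function
\[
f_{k,\chi}(x):=\frac1{\varphi(N)}\sum_{b\in(\Z/N)^\times}\bar\chi(b)h_k(bx)
\]
is therefore equal to $f_\sigma$ for some $\sigma\in\uu_k$. It satisfies $f_{k,\chi}(bx)=\chi(b)f_{k,\chi}(x)$, and $f_{k,\chi}(1)=0$ if $\chi\ne1$.

For $n\mid N$, put $E_k(\chi,n)=f_{k,\chi}(1/n)-f_{k,\chi}(1)$. This vanishes unless the conductor of $\chi$ divides $n$. When it does divide $n$, the classical formulas for sums of Hurwitz zeta and digamma values give
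\begin{equation}\label{E}
E_k(\chi,n)=\begin{cases}
\dfrac{n^k}{\varphi(n)}L(k,\bar\chi)\displaystyle\prod_{p\mid n}\bigl(1-\bar\chi(p)p^{-k}\bigr)&(\chi\ne1),\\[10pt]
\zeta(k)\Bigl(\dfrac{n^k}{\varphi(n)}\displaystyle\prod_{p\mid n}(1-p^{-k})-1\Bigr)&(\chi=1,\ k\ge3),\\[10pt]
\log n+\displaystyle\sum_{p\mid n}\frac{\log p}{p-1}&(\chi=1,\ k=1).
\end{cases}
\end{equation}
All of these are non-zero for $n>1$.

If the denominator $n$ of $x$ is $5$ or at least $7$, then $\varphi(n)\ge4$, so there are non-trivial characters modulo $n$ of both parities. By \eqref{E} and Lemma~\ref{ideal}, we obtain for every $k\ge1$ an element $\tau_k\in\nn\cap\uu_k$, depending on $x$, such that
\begin{equation}\label{tau}
\kappa_x(\tau_k)=y_k+(\text{terms of weight $k$ and depth}\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{single}]
By induction on the weight, the elements \eqref{tau} generate the algebra $W$. By \eqref{left}, for each index $\bl$ there is then a non-commutative polynomial $\partial_\bl$ in the $\tau_k$ with $\partial_\bl Z_x=y_\bl Z_x$. This operator is $\cA$-linear, sends $\zm(\bl;x)$ to $1$, and kills $\zm(\bk;x)$ unless $\bk$ begins with $\bl$. Given a non-trivial linear relation over $\cA$, let $\bl$ be an index of maximal depth occurring in it. Applying $\partial_\bl$ shows that its coefficient is zero, a contradiction.
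\end{proof}

\section{Several shifts and their relations}\label{sec:several}

Let $T$ be the set of $x\in S$ with denominator at least $7$, and put $T_+=\{x\in T\mid x<1/2\}$. Let $\cB$ be the algebra generated over $\cA$ by the values $\zm(k;x)$ of depth one ($k\ge1$, $x\in S$).

A non-empty index is called a Lyndon index if it is lexicographically smaller than each of its proper non-empty final segments, for the order $1<2<\cdots$. The first ones of depth at least two are $(1,2)$, $(1,3)$ and $(1,1,2)$. A Lyndon index of depth at least two cannot end in $1$, so the series \eqref{def} converges for it.

\begin{thm}\label{main}
The algebra generated over $\cB$ by all $\zm(\bk;x)$ with $x\in T$ is a polynomial algebra over $\cB$. It is freely generated by the elements
\begin{equation}\label{gens}
\zm(\bk;x)\qquad(x\in T_+,\ \bk\text{ a Lyndon index of depth}\ge2).
\end{equation}
\end{thm}

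Thus the multiplication formula of the Hurwitz zeta function has no counterpart among the values \eqref{gens}.

Grothendieck's period conjecture, in the present case, asserts that the period map $\cP\to\C$ is injective. Let $R\subset\C$ be the image of $\cB$. Taking periods in the theorem, we obtain the following statement, in which $N$ is still arbitrary.

\begin{cor}\label{real}
Every number \eqref{def} with $x\in T$ is a polynomial over $R$ in the numbers $\zeta(\bk;x')$, where $x'\in T_+$ and $\bk$ is a Lyndon index of depth at least two. If the period conjecture holds, these numbers are algebraically independent over $R$.
\end{cor}

We first give the relations which reduce all values to \eqref{gens}. Let $\iota$ be the anti-automorphism of $W$ with $\iota(y_k)=(-1)^ky_k$. The second assertion below is a motivic version, at rational points, of Bouillot's reduction of multitangent functions \cite{Bo1}.

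\begin{prop}\label{rel}
1) For $x\in S$, the coefficients of $Z_xA(y_1)^{-1}$ obey the harmonic product formula.

2) For $x\in S$ with $x\ne1$, the coefficients of $\iota(Z_{1-x})Z_x$ belong to $\cA$.
\end{prop}

\begin{proof}
Write $x=a/N$.

1) We have $Z_xA(y_1)^{-1}=\lambda_x(\Phi A(-e_1)^{-1})$. The multiple polylogarithm with index $\bk$ and arguments $\xi_1,\dots,\xi_r$ is $(-1)^r$ times the coefficient of $e_{\eta_1}e_0^{k_1-1}\cdots e_{\eta_r}e_0^{k_r-1}$, where $\eta_i=(\xi_i\cdots\xi_r)^{-1}$. Regard it as a function of the word $z_{k_1,\xi_1}\cdots z_{k_r,\xi_r}$. Since $\eta_1^a=\prod_i\xi_i^{-a}$, the coefficient of $y_\bk$ in our series is the value of this function at $z_{k_1}\cdots z_{k_r}$, where
\[
z_k=N^{k-1}\sum_{\xi\in\mu_N}\xi^{-a}z_{k,\xi}.
\]
The harmonic product merges $z_{k,\xi}$ and $z_{l,\xi'}$ into $z_{k+l,\xi\xi'}$, hence it merges $z_k$ and $z_l$ into $z_{k+l}$. The assertion follows from (M4).

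2) On words of length at least two, define a linear map $\beta$ by
\[
\beta(e_\eta we_{\eta'})=(\eta/\eta')^aY\nu(w)Y,
\]
and let $\beta$ vanish on the words beginning or ending with $e_0$. As $\sum_\eta\eta^a=0$, we have $\beta([\psi',e_\infty])=0$ for every Lie polynomial $\psi'$.

Let $\sigma\in\uu_k$ and $\psi=\psi_\sigma$. By (M1), the map $\beta$ kills $\sum_\eta[\psi^\eta,e_\eta]$. Since $\beta$ is invariant under rotation by $\mu_N$, this means that $\beta(\psi e_1)=\beta(e_1\psi)$. The left-hand side equals $-\kappa_x(\sigma)Y$.

Reversal of words multiplies the Lie polynomial $\psi$ by $(-1)^{k-1}$. So the reversal of the right-hand side, as a polynomial in $X$ and $Y$, is $(-1)^k\kappa_{1-x}(\sigma)Y$. The reversal of $y_{k_1}\cdots y_{k_r}Y$ is $y_{k_r}\cdots y_{k_1}Y$, and we obtain
\[
\kappa_x(\sigma)=-\iota(\kappa_{1-x}(\sigma)).
\]
For $\tau\in\nn$, the identity \eqref{left} now gives
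\[
\tau\bigl(\iota(Z_{1-x})Z_x\bigr)=\iota(Z_{1-x})\bigl(\iota(\kappa_{1-x}(\tau))+\kappa_x(\tau)\bigr)Z_x=0,
\]
and Lemma~\ref{ideal} completes the proof.
\end{proof}

For the independence we need elements of $\nn$ that single out one shift. Let $\LL_r\subset W$ be the space of Lie polynomials of degree $r$ in $y_1,y_2,\dots$.

\begin{prop}\label{key}
Let $r\ge2$, and let an element $\ell_x\in\LL_r$ be given for each $x\in T_+$. Then there is a $\tau\in\nn$ such that $\kappa_x(\tau)$ has no terms of depth less than $r$ for any $x\in S$, and its part of depth $r$ equals $\ell_x$ for all $x\in T_+$.
\end{prop}

The proposition fails in general for $r=1$, because of the multiplication formula. As in Goursat's lemma, we separate the shifts by taking commutators. This leads to products of the functions $f_\sigma$.

\begin{lem}\label{span}
Let $1\le k<l$. The functions
\begin{equation}\label{prod}
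x\longmapsto\bigl(f_\sigma(x)-f_\sigma(1)\bigr)f_\tau(x)\qquad(\sigma\in\uu_k,\ \tau\in\nn\cap\uu_l)
\end{equation}
span the space of all functions on $T_+$.
\end{lem}

\begin{proof}
Call a character $\chi$ \emph{allowed} if $\chi\ne1$ and $\chi(-1)=(-1)^{l-1}$. By Lemma~\ref{ideal}, we may take $f_\tau=f_{l,\chi}$ with any allowed $\chi$, and for $f_\sigma$ we may take any $f_{k,\chi_1}$. We show that these choices span the space of functions on $T$ of parity $(-1)^{k+l}$.

Suppose that they do not. The chosen products are eigenfunctions of $(\Z/N)^\times$. Hence there are a character $\omega$ with $\omega(-1)=(-1)^{k+l}$ and a non-zero function $g$ on $T$, with $g(bx)=\bar\omega(b)g(x)$, such that $\sum_{x\in T}g(x)F(x)=0$ for all the chosen products $F$.

Put $\gamma_n=\varphi(n)g(1/n)$ for $n\mid N$, $n\ge7$, and let $\Sigma$ be the non-empty set of $n$ with $\gamma_n\ne0$. The conductor of $\omega$ divides every element of $\Sigma$. For an allowed $\chi$, let $\Sigma_\chi$ be the set of elements of $\Sigma$ divisible by the conductor of $\chi$. Taking $\chi_1=\omega\bar\chi$, we find
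\begin{equation}\label{orth}
\sum_{n\in\Sigma_\chi}\gamma_nE_k(\omega\bar\chi,n)E_l(\chi,n)=0,
\end{equation}
and every term of this sum is non-zero by \eqref{E}. We claim that neither of the following can occur.
\begin{itemize}
\item[(i)] For some allowed $\chi$, the set $\Sigma_\chi$ has exactly one element.
\item[(ii)] For some odd $m\ge7$, there are allowed characters $\chi,\chi'$ of conductor dividing $m$ such that $\chi(2)\ne\chi'(2)$ and $\varnothing\ne\Sigma_\chi=\Sigma_{\chi'}\subset\{m,2m\}$.
\end{itemize}

Case (i) contradicts \eqref{orth} at once. In case (ii) we may therefore assume that $\Sigma_\chi=\{m,2m\}$. For a character $\chi_1$ of parity $(-1)^{k-1}$ and of conductor dividing $m$, the formula \eqref{E} gives
\[
\frac{E_k(\chi_1,2m)}{E_k(\chi_1,m)}=2^k-(1-\delta)\bar\chi_1(2),
\]
where $\delta=0$ if $\chi_1\ne1$. If $\chi_1=1$, then $0<\delta\le2/3$. Indeed, for $k\ge3$ we have $\delta=(2^k-2)\zeta(k)/E_k(1,m)\le(2^k-2)/(m^{k-1}-1)$. For $k=1$ we have $\delta=2\log2/E_1(1,m)$, and $E_1(1,m)\ge\log8$ holds trivially for $m\ge9$, and for $m=7$ because $7^7>8^6$.

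Exchanging $\chi$ and $\chi'$ if necessary, assume that $\chi'\ne\omega$. Put $u=\bar\chi(2)$, $u'=\bar\chi'(2)$ and $w=\bar\omega(2)$, and let $\delta$ be the number attached to $\chi_1=\omega\bar\chi$. Comparing \eqref{orth} for $\chi$ and $\chi'$, we get
\[
\Bigl(2^k-(1-\delta)\frac wu\Bigr)(2^l-u)=\Bigl(2^k-\frac w{u'}\Bigr)(2^l-u').
\]
Here $\delta w=\delta u$, since $\delta\ne0$ only when $\chi=\omega$. The equation can thus be rewritten as
\[
2^lw\Bigl(\frac1{u'}-\frac{1-\delta}u\Bigr)=(2^k+\delta)u-2^ku'.
\]
Put $s=|u-u'|^2>0$. Taking squares of absolute values gives
\[
4^l\delta^2+4^l(1-\delta)s=\delta^2+2^k(2^k+\delta)s .
\]
On the other hand,
\[
4^l(1-\delta)\ge\tfrac43\cdot4^k\ge2^k\bigl(2^k+\tfrac23\bigr)\ge2^k(2^k+\delta).
\]
The last inequality is strict if $\delta=0$, while $4^l\delta^2>\delta^2$ if $\delta>0$. This contradiction excludes (ii).

Next we note two facts on primitive Dirichlet characters modulo an integer $m\ge5$ with $m\not\equiv2\pmod4$.
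\begin{itemize}
\item[(a)] If $m\ne12$, there are primitive characters of both parities.
\item[(b)] If $m$ is odd and $m\ne5,15$, then for each parity there are two primitive characters with different values at $2$.
\end{itemize}
Every prime power other than $2$ admits a primitive character. Among the prime powers $q=p^e$ exactly dividing $m$, one is at least $5$ in case (a) and at least $7$ in case (b). So it suffices to treat $m=q$.

Assertion (a) is clear for $e=1$. For $e\ge2$, twisting by an odd character modulo $p$ (modulo $4$ if $p=2$) changes the parity and preserves primitivity.

For (b) with $e=1$, the class of $2$ in $(\Z/p)^\times/\{\pm1\}$ has order at least $3$. The characters of a given parity then take at least three values at $2$, and only the trivial one is imprimitive. For $q=9$, take a primitive character and its complex conjugate. In the remaining cases $q/p\ge5$, and we twist by an even character modulo $q/p$ whose value at $2$ is not $1$.

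For $n\in\Sigma$, put $n^*=n/2$ if $n\equiv2\pmod4$ and $n^*=n$ otherwise, so that $n^*\ge5$. Let $m$ be maximal among the $n^*$ with respect to divisibility. An element $n\in\Sigma$ divisible by $m$ satisfies $n^*=m$. It is thus equal to $m$ or, if $m$ is odd, to $2m$.

If $m$ is even and $m\ne12$, then (a) leads to (i). If $m$ is odd and $m\ne5,15$, then (b) leads to (ii). Hence every maximal $m$ is one of $5,12,15$, and
\[
\Sigma\subset\{10,12,15,30\}.
\]
If $12\in\Sigma$, the odd character of conductor $4$ or the even character of conductor $12$ leads to (i). So $12\notin\Sigma$.

If $15$ or $30$ belongs to $\Sigma$, multiply the non-trivial character modulo $3$ by the four characters modulo $5$. The products have conductor $3$ or $15$. Two of them are allowed, and these two take opposite values at $2$, which leads to (ii).

There remains $\Sigma=\{10\}$, where an allowed character of conductor $5$ leads to (i). The lemma is proved.
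\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $M_r$ be the set of families $(\ell_x)_{x\in T_+}$ in $\LL_r$ for which the assertion holds. It is a vector space. For $\sigma\in\uu$ and $\tau\in\nn$, the commutator $[\tau,\sigma]$ lies in $\nn$. Computing its action on $Z_x$ by \eqref{act} and \eqref{left}, we find
\begin{equation}\label{comm}
\kappa_x([\tau,\sigma])=[\kappa_x(\sigma),\kappa_x(\tau)]+d_\sigma(\kappa_x(\tau)).
\end{equation}
The right-hand side has no terms of depth less than two.

We first treat $r=2$. Let $\sigma\in\uu_k$ and $\tau\in\nn\cap\uu_l$ with $k<l$. The part of the Lie polynomial $\theta_\sigma$ that is linear in $Y$ is
\[
f_\sigma(1)\sum_{j=0}^{k-1}(-1)^j\binom{k-1}jX^jYX^{k-1-j},
\]
and $f_\sigma(1)=0$ unless $k$ is odd. So the part of depth two of $d_\sigma(y_l)=Y[X^{l-1},\theta_\sigma]$ is
\[
-f_\sigma(1)\sum_{j=0}^{k-1}(-1)^j\binom{k-1}j[y_{k-j},y_{l+j}].
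\]
The part of depth two of \eqref{comm} is therefore
\[
\bigl(f_\sigma(x)-f_\sigma(1)\bigr)f_\tau(x)\,[y_k,y_l]-f_\sigma(1)f_\tau(x)\sum_{j=1}^{k-1}(-1)^j\binom{k-1}j[y_{k-j},y_{l+j}].
\]
We prove by induction on $k$ that $M_2$ contains $F(x)[y_k,y_l]$ for all $l>k$ and all functions $F$ on $T_+$. The second term above is empty for $k=1$, and otherwise belongs to $M_2$ by the induction hypothesis. So the first term belongs to $M_2$, and Lemma~\ref{span} gives the claim. Since the $[y_k,y_l]$ with $k<l$ span $\LL_2$, this settles the case $r=2$.

Now assume the proposition for some $r\ge2$. Fix $x\in T_+$, $\ell\in\LL_r$ and $k\ge1$. Choose $\tau$ for the family equal to $\ell$ at $x$ and to $0$ elsewhere, and choose $\tau_k$ as in \eqref{tau}. Since $d_{\tau_k}=0$, the formula \eqref{comm} with $\sigma=\tau_k$ shows that $M_{r+1}$ contains the family equal to $[y_k,\ell]$ at $x$ and to $0$ elsewhere. Such families span the space of all families in $\LL_{r+1}$.
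\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The harmonic algebra is generated by the Lyndon indices \cite{H}. At a Lyndon index, the series $Z_x$ and $Z_xA(y_1)^{-1}$ have the same coefficient. As $A$ has coefficients in $\cA$, Proposition~\ref{rel}\,1) shows that, for $x\in T_+$, all coefficients of $Z_x$ are polynomials over $\cB$ in the elements \eqref{gens}. The series $Z_x$ has constant term $1$ and so is invertible. By Proposition~\ref{rel}\,2), the same conclusion holds for $Z_{1-x}$. Hence the elements \eqref{gens} generate.

The coefficients of a Lie polynomial at the Lyndon words can be prescribed freely, because the Lyndon basis is triangular \cite[Th.~5.1]{Re}. Let $x\in T_+$, and let $\bk$ be a Lyndon index of depth $r\ge2$. By Proposition~\ref{key} and \eqref{left}, there is a derivation $\tau_{\bk,x}\in\nn$ that sends $\zm(\bk;x)$ to $1$, kills all other elements \eqref{gens} of depth at most $r$, and kills all values of depth one. In particular it kills $\cB$.

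Suppose that a non-zero polynomial over $\cB$ vanishes at the elements \eqref{gens}, and take one of least degree. It is not constant. Let $(\bk,x)$ label a variable of maximal depth occurring in it. Applying $\tau_{\bk,x}$, we see that the partial derivative with respect to this variable also vanishes at \eqref{gens}. This derivative is a non-zero polynomial of lower degree, a contradiction.
\end{proof}

\section{Further remarks}\label{sec:rem}

\noindent{\bf 1.}
Theorem~\ref{single} fails for the denominators $1,2,3,4,6$. Indeed, for $\tau\in\nn\cap\uu_3$ and $d\mid N$, (M2) and \eqref{fc} give
\[
\sum_{dx\in\Z}f_\tau(x)=d^3f_\tau(1)=0.
\]
So $f_\tau$ has sum zero over the points of any given denominator $n$. As $f_\tau$ is even, it vanishes at these points when $\varphi(n)\le2$. Then $\zm(3;x)\in\cA$ by Lemma~\ref{ideal}.

For the denominators $3,4,6$, we have not decided whether the $\zm(\bk;x)$ are linearly independent over $\Qb$. Theorem~\ref{main} remains true, with the same proof, if the points of denominator $10$ in $T$ are replaced by those of denominator $5$.

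\bigskip
\noindent{\bf 2.}
The algebra $\cB$ is itself a polynomial algebra over $\cA$. In each weight $k$, choose points $x_1,\dots,x_s\in S$ such that the evaluations at these points form a basis of the dual of $\{f_\tau\mid\tau\in\nn\cap\uu_k\}$. Any other $\zm(k;x)$ differs from a linear combination of the $\zm(k;x_i)$ by an element killed by $\nn$, that is, by an element of $\cA$. The chosen values, for all $k$ together, are algebraically independent over $\cA$ by the last paragraph of the proof of Theorem~\ref{main}.

\bigskip
\noindent{\bf 3.}
Proposition~\ref{action} also controls ramification. Since $d_\sigma(y_1)=0$, the operator $w\mapsto\kappa_x(\sigma)w+d_\sigma(w)$ preserves the two-sided ideal of $W$ generated by $y_1$. For $\sigma\in\uu_1$, its image lies in this ideal. Hence the span of the $\zm(\bk;x)$ with all $k_i\ge2$ is stable under $\uu$ and is killed by the ideal generated by $\uu_1$.

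These values are therefore linear combinations of periods of mixed Tate motives over $\Z[\mu_N]$, with no prime inverted. For $x=1/2$ this is the unramifiedness theorem of Murakami \cite{Mu}.

\bigskip
\noindent{\bf 4.}
Let $F(\bk;z)$ be the Kawashima function, which interpolates the multiple harmonic sums. In the notation of \cite{KXY}, the period of $\zm(\bk;x)$ is $P^{(x-1)}(\bk;-\log N)$, for every index $\bk$.

Theorem~2.2 of \cite{KXY} expresses these numbers through harmonically regularized Hurwitz values, and Theorem~3.1 of \cite{KXY} does the same for $F(\bk;x-1)$. Up to signs and reversal of indices, both transformations are unitriangular with respect to the depth. Their coefficients are polynomials in $\log N$ and multiple zeta values. Under the period conjecture, Theorem~\ref{single} thus shows that, for $x$ of denominator $5$ or at least $7$, the values $F(\bk;x-1)$ are linearly independent over the ring of multiple zeta values.

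\begin{thebibliography}{KXY}

\bibitem[Bo1]{Bo1} O.~Bouillot, The algebra of multitangent functions, \emph{J. Algebra} {\bf 410} (2014), 148--238.

\bibitem[Bo2]{Bo2} O.~Bouillot, The algebra of Hurwitz multizeta functions, \emph{C. R. Math. Acad. Sci. Paris} {\bf 352} (2014), 865--869.

\bibitem[Br]{Br} F.~Brown, Mixed Tate motives over $\Z$, \emph{Ann. of Math.} {\bf 175} (2012), 949--976.

\bibitem[Ch]{Ch} S.~Charlton, On motivic multiple $t$ values, Saha's basis conjecture, and generators of alternating MZV's, arXiv:2112.14613.

\bibitem[D]{D} P.~Deligne, Le groupe fondamental unipotent motivique de $\mathbf{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$, \emph{Publ. Math. IH\'ES} {\bf 112} (2010), 101--141.

\bibitem[DG]{DG} P.~Deligne and A.~B.~Goncharov, Groupes fondamentaux motiviques de Tate mixte, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 38} (2005), 1--56.

\bibitem[Gl]{Gl} C.~Glanois, Motivic unipotent fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$ and Galois descents, \emph{J. Number Theory} {\bf 160} (2016), 334--384.

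\bibitem[Go]{Go} A.~B.~Goncharov, Periods and mixed motives, arXiv:math/0202154.

\bibitem[H]{H} M.~E.~Hoffman, Quasi-shuffle products, \emph{J. Algebraic Combin.} {\bf 11} (2000), 49--68.

\bibitem[KXY]{KXY} M.~Kaneko, C.~Xu and S.~Yamamoto, A generalized regularization theorem and Kawashima's relation for multiple zeta values, \emph{J. Algebra} {\bf 580} (2021), 247--263.

\bibitem[LW]{LW} Z.~Li and Z.~Wang, Relations of multiple $t$-values of general level, preprint.

\bibitem[Mi]{Mi} J.~Milnor, On polylogarithms, Hurwitz zeta functions, and the Kubert identities, \emph{Enseign. Math.} {\bf 29} (1983), 281--322.

\bibitem[Mu]{Mu} T.~Murakami, On Hoffman's $t$-values of maximal height and generators of multiple zeta values, \emph{Math. Ann.} {\bf 382} (2022), 421--458.

\bibitem[Ra]{Ra} G.~Racinet, Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e, \emph{Publ. Math. IH\'ES} {\bf 95} (2002), 185--231.

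\bibitem[Re]{Re} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem[X]{X} C.~Xu, Symmetry results for cyclotomic multiple Hurwitz zeta values via contour integrals, arXiv:2602.10391.

\end{thebibliography}

\end{document}
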